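\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\nM}{nM}
\DeclareMathOperator{\Mark}{Mark}
\newcommand{\mvd}{\mu\mathrm{vd}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}

\begin{document}

\title{A quasi-polynomial kernel for satisfiability\\ parameterised by deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximal deficiency $\delta^*(F)$ of a conjunctive normal form $F$ is the largest excess of clauses over variables in a subset of $F$. It is the standard complexity parameter in the theory of minimal unsatisfiability. We show that in deterministic polynomial time every $F$ with $\delta^*(F)=k$ can be reduced to a satisfiability-equivalent clause-set with $k^{O(\log k)}$ variables and clauses, without increasing $\delta^*$. The best kernel previously known to us has exponential size.

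The reduction induces a bijection between the minimally unsatisfiable subsets of input and output. So the number of these subsets is at most $2^{O(k\log^2k)}$, whatever the size of $F$, and listing them is fixed-parameter tractable in $k$. Every minimally unsatisfiable clause-set of deficiency $k$ arises from one with $k^{O(\log k)}$ variables by singular extensions and additions of literal occurrences, and such a derivation can be found in polynomial time.

We also prove the conjecture of Kullmann and Zhao that a non-trivial autarky can be found in polynomial time whenever their bound on the minimum variable-degree is violated.
\end{abstract}

\noindent\textbf{Keywords:} deficiency, minimal unsatisfiability, kernelisation, singular DP-reduction, transversal matroid, autarky, surplus

\section{Introduction}

A minimally unsatisfiable clause-set has more clauses than variables \cite{AL}, and the difference is called its deficiency. The programme of Kullmann and Zhao \cite{KZ} is to understand unsatisfiability in terms of this number. Their expectation is that small deficiency leaves room only for a small essential part, and that everything else can be removed by simple reductions. In this report we show that the essential part has at most quasi-polynomial size, and that it can be extracted in polynomial time. This holds for all clause-sets, satisfiable or not.

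\subsection{Deficiency versus the number of variables}

Let $c(F)$ and $n(F)$ be the numbers of clauses and variables of $F$, and let
\[
\delta(F):=c(F)-n(F),\qquad \delta^*(F):=\max_{G\subseteq F}\delta(G).
\]
For fixed $k=\delta^*(F)$ satisfiability is decidable in polynomial time \cite{K00,FKS}, and Szeider \cite{Sz} obtained the running time $O(2^kn^3)$. So $k$ governs the running time as the number of variables does for exhaustive search, although $n(F)$ can be arbitrarily large compared with $k$.

A \emph{kernelisation} is a polynomial-time reduction to an equivalent instance whose size is bounded in $k$. Szeider's algorithm yields one of size $2^{O(k)}$: larger inputs are simply solved. We know of no better bound in the literature. Our main result is as follows, where ``MUS'' stands for minimally unsatisfiable sub-clause-set.

\begin{thm}\label{thm:main}
There are an increasing function $N(k)=2^{O(\log^2(2k))}$ and a deterministic polynomial-time algorithm which, given $F$ with $\delta^*(F)=k\ge1$, computes a clause-set $K$, and for each $C\in K$ a set $B(C)\subseteq F$, such that:
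\begin{enumerate}
\item $\delta^*(K)\le k$, $n(K)\le N(k)$ and $c(K)\le N(k)+k$.
\item The map $M\mapsto\bigcup_{C\in M}B(C)$ is a bijection from the MUSs of $K$ to the MUSs of $F$.
\end{enumerate}
In particular $K$ is satisfiable iff $F$ is.
\end{thm}

The degree of the polynomial in the running time does not depend on $k$. We do not obtain a polynomial bound for $N(k)$; this remains open.

\subsection{The basic ideas}

We may match every variable $v$ to an ``own'' clause, and by renaming we may assume that this clause contains $\ol v$. Then $k$ clauses remain unmatched. Starting from the all-false assignment, each of them has to be repaired by a chain of flips, and each chain ends by relying on at most one negative literal. Thus a model needs at most $k$ negative literals outside their own clauses. If $\ol w$ is never needed in this way, then we delete its other occurrences. This makes $w$ singular, and $w$ can be eliminated without increasing the deficiency.

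The task is to find such a variable $w$ without knowing any model. Suppose that some model extends a partial assignment $\vp$. If adding $\ol w$ to $\vp$ does not lower the maximal deficiency, then, with $O(k)$ exceptions, $w$ is not needed. So we look for a small family of assignments $\vp$ such that some model extends one of them. Plain splitting gives a family of size $2^k$, and three observations improve on this.
\begin{enumerate}
\item Either some large set of variables is almost entirely false in a suitable model, which is an easy case, or there is a long path of possible flips.
\item Along such a path a suitable model changes its value only $O(k)$ times. So among $O(k)$ disjoint intervals of the path, it is constant on one.
\item The decrease of maximal deficiency obeys a law of diminishing returns. We use it to show that either the path splits into $O(k)$ intervals, in each of which the possible decrease for one truth value is halved, or there are enough intervals each of which realises a constant fraction of the possible decrease for both truth values.
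\end{enumerate}
This yields a recursion of depth $O(\log k)$ and branching degree $O(k)$.

\subsection{Related work}

The classes of minimally unsatisfiable clause-sets of deficiency $1$ and $2$ were characterised in \cite{DDK,KB}. Singular DP-reduction is studied in \cite{KZdp}, and \cite{KZ,K16} survey the classification programme. Singular DP-reduction alone gives no bound on the number of variables, even for deficiency $2$ (Example \ref{exp:cycle}).

Matchings and matroids were brought into this area in \cite{K00,FKS,K03}. Our tight sets are the variable-sets of surplus $1$ used by Szeider \cite{Sz} and by Crowston et al.\ \cite{CGJRSY}, and Lemma \ref{lem:tight} is a version of their arguments. Part \ref{gain2} of Corollary \ref{cor:gain} is close to the exchange argument of \cite{FKS}. The digraph associated with a matching is a standard tool for sign-solvability \cite{BS}.

For the related problem of satisfying $k$ clauses more than the matching number, there is no polynomial kernel unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$ \cite{CGJRSY}. The general plan of marking all possibly needed objects and removing one unmarked object follows Kratsch and Wahlstr\"om \cite{KW}. Wahlstr\"om \cite{W} combined this plan with a recursive decomposition to obtain randomised quasi-polynomial kernels for cut problems. Those markings use linear representations of matroids, while ours uses only matching numbers.

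\subsection{Overview on results}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:disp} introduces the reduction rule and normal forms of models. Section \ref{sec:gain} proves the law of diminishing returns, and Section \ref{sec:tight} gives the criterion for a variable not to be needed. The central Section \ref{sec:find} shows how to find such a variable (Theorem \ref{thm:find}). In Section \ref{sec:kernel} we prove Theorem \ref{thm:main} and apply it to minimal unsatisfiability. Section \ref{sec:aut}, which can be read independently, proves the algorithmic conjecture of \cite{KZ} (Theorem \ref{thm:aut}). We conclude with open problems.

\section{Preliminaries}\label{sec:prelim}

A \textbf{clause} is a finite set of literals without a complementary pair. A \textbf{clause-set} is a finite family of clauses. Repetitions are allowed, and a clause keeps its identity when literals are added or removed. (These are the multi-clause-sets of \cite{KZ}.) A partial assignment $\vp$ is identified with the set of literals it makes true. The clause-set $\vp*F$ arises from $F$ by removing the satisfied clauses and the falsified literals. A \textbf{model} is a satisfying total assignment. For a set $V$ of variables, $\Gamma(V)$ is the set of clauses containing some variable of $V$.

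Matchings always refer to the incidence graph between variables and clauses. Clauses matched to distinct variables can all be satisfied by these variables. By Hall's theorem, $\delta^*(F)$ is the number of clauses missed by a maximum matching. So $\delta^*$ is computable in polynomial time, and it does not increase when clauses are removed.

A clause-set is \textbf{matching-lean} if every non-empty set $V$ of its variables fulfils $|\Gamma(V)|\ge|V|+1$. Equivalently, every proper sub-clause-set has smaller deficiency. We use the following standard facts (\cite[Section 7]{K03}, \cite{Sz}).

\begin{lem}\label{lem:lean}
Every clause-set $F$ has a largest matching-lean sub-clause-set $F_0$, its \textbf{matching-lean kernel}, which is computable in polynomial time. We have $\delta(F_0)=\delta^*(F)$, and the clauses of $F\sm F_0$ can be matched to variables outside $\var(F_0)$. Every MUS of $F$ is matching-lean, and thus is contained in $F_0$.
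\end{lem}

\section{Dispensable variables}\label{sec:disp}

In Sections \ref{sec:disp} to \ref{sec:find} we fix a matching-lean $F$ with $\delta(F)=k\ge1$. We choose a matching covering all variables, and call the partner $C_v$ of $v$ its \textbf{own clause}. After flipping variables we have $\ol v\in C_v$ for all $v$. The $k$ unmatched clauses are the \textbf{roots}. The \textbf{digraph} of $F$ has vertex-set $\var(F)$, and an arc from $v$ to $u$ whenever the positive literal $u$ is in $C_v$. Paths and cycles are directed and do not repeat vertices.

\subsection{The reduction rule}

\begin{defi}
For $G\subseteq F$ and $w\in\var(F)$, let $G^w$ arise from $G$ by deleting $\ol w$ from all clauses other than $C_w$. The variable $w$ is \textbf{dispensable} if $G^w$ is satisfiable for every satisfiable $G\subseteq F$.
\end{defi}

Every model of $G^w$ is a model of $G$. So for dispensable $w$, the clause-sets $F$ and $F^w$ have the same satisfiable sub-clause-sets.

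\begin{examp}\label{exp:cycle}
Consider
\[
\mathcal F_n:=\big\{\{v_1,\dots,v_n\},\ \{\ol v_1,\dots,\ol v_n\},\ \{\ol v_1,v_2\},\dots,\{\ol v_{n-1},v_n\},\ \{\ol v_n,v_1\}\big\}
\]
for $n\ge3$. It is minimally unsatisfiable of deficiency $2$, and every literal occurs twice. Take the binary clauses as own clauses, so that the digraph is a cycle. Then $v_1$ is dispensable. Deleting $\ol v_1$ from the negative long clause and eliminating $v_1$ yields a copy of $\mathcal F_{n-1}$.
\end{examp}

\begin{lem}\label{lem:reduce}
Let $w$ be dispensable. Obtain $F'$ from $F^w$ by removing $C_w$, replacing every clause $E$ with $w\in E$ by $(E\cup C_w)\sm\{w,\ol w\}$, and discarding the results which contain a complementary pair. Then $n(F')<n(F)$ and $\delta^*(F')\le k$. The MUSs of $F$ are obtained bijectively from those of $F'$, by adding $C_w$ exactly when a replaced clause is present.
\end{lem}
\begin{proof}
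Before discarding we have $c(F)-1$ clauses, and the own clauses still match $n(F)-1$ variables. Hence $\delta^*(F')\le k$.

The MUSs of $F$ and $F^w$ are the same, so we work in $F^w$. There $C_w$ is the only clause containing $\ol w$. Thus for a set $G$ of other clauses, the corresponding part of $F'$ is satisfiable iff $G\cup\{C_w\}$ is. So the MUSs of $F'$ correspond to the minimal $G$ with $G\cup\{C_w\}$ unsatisfiable. An MUS has no pure literals, so it contains $C_w$ iff it contains a clause with $w$. It follows that these minimal $G$ are exactly the sets $M\sm\{C_w\}$ for MUSs $M$, and that $M\sm\{C_w\}$ determines $M$ as stated.
\end{proof}

\subsection{Normal forms of models}

The next definition and lemma apply to any clause-set $G$ in which some variables $v$ have distinct own clauses $C_v\ni\ol v$. All other clauses of $G$ are called roots.

\begin{defi}
A model of $G$ is a \textbf{$W$-model} if all variables of $W$ are false, and every clause of $G$ contains a true positive literal, or is the own clause of a false variable, or contains $\ol w$ for some $w\in W$.
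\end{defi}

\begin{lem}\label{lem:walk}
If $G$ has $s$ roots, then from any model we can compute a $W$-model with $|W|\le s$ whose true variables are covered by at most $s$ paths.
\end{lem}
\begin{proof}
Select a true literal from every clause. From every root start a walk as follows. If the selected literal of the current clause is $\ol w$, put $w$ into $W$ and stop. If it is a positive literal $v$, visit $v$ and continue with $C_v$, unless $v$ has no own clause in $G$ or the walk has visited $v$ before.

Now make exactly the visited variables true. They were true before, so the variables of $W$ are false. In roots and in own clauses of visited variables the selected literal is still true. Every other clause is the own clause of a false variable.
\end{proof}

\begin{lem}\label{lem:models}
Let $G\subseteq F$ be satisfiable.
\begin{enumerate}
\item\label{models1} For every path $Q$, some model of $G$ changes its value at most $2k+2$ times along $Q$.
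\item\label{models2} For every family of disjoint cycles, some model of $G$ has true variables on at most $2k$ of them.
\end{enumerate}
\end{lem}
\begin{proof}
Start with a $W$-model with $|W|\le k$. If $v\notin W$ has a true out-neighbour, then making $v$ true yields again a $W$-model.

For Part \ref{models1}, removing $W$ splits $Q$ into at most $k+1$ intervals. In each of them make true all variables before the last true one. Then the true variables of $Q$ form at most $k+1$ intervals.

For Part \ref{models2} call a cycle clean if it avoids $W$. Making all variables on clean cycles true yields again a model. Repeat the proof of Lemma \ref{lem:walk} for this model, selecting from the own clause of a variable on a clean cycle its successor on that cycle. A walk entering a clean cycle never leaves it. So at most $k$ clean cycles keep a true variable, and at most $k$ cycles are not clean.
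\end{proof}

\section{The gain of partial assignments}\label{sec:gain}

We now study how partial assignments lower the maximal deficiency.

\begin{defi}
Let $d(\vp):=\delta^*(\vp*F)$. For variable-disjoint $\vp,\psi$ the \textbf{gain} of $\psi$ over $\vp$ is
\[
g(\psi\mid\vp):=d(\vp)-d(\vp\cup\psi).
\]
A literal $x$ is \textbf{useful} for $\vp$ if its variable is unassigned and $g(\{x\}\mid\vp)>0$. We call $\psi$ \textbf{reduced} over $\vp$ if every $x\in\psi$ is useful for $\vp\cup(\psi\sm\{x\})$. A \textbf{context} is a partial assignment obtained from $\emptyset$ by repeatedly adding useful literals.
\end{defi}

A context has at most $k$ literals, since $d(\emptyset)=k$ and $d\ge0$. Every literal has gain at least $-1$, since assigning a variable removes only one vertex on the variable side of the incidence graph. By deleting literals which are not useful, one at a time, we see that every $\psi$ has a reduced subset with at least the same gain.

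For a family $\mathcal S$ of subsets of $F$, let $r(\mathcal S)$ be the maximal number of its members having distinct representatives. This is the rank function of a transversal matroid \cite{EF}, and so it is monotone and submodular. It does not increase when members are replaced by subsets. We write $+$ for the union of families. Let $\mathcal E_\vp$ consist of the singletons $\{C\}$ for the clauses $C$ satisfied by $\vp$. Then
\[
d(\vp)=c(F)-R(\vp),\qquad\text{where }R(\vp):=r\big(\mathcal E_\vp+(\Gamma(\{v\}))_{v\notin\var(\vp)}\big).
\]

\begin{lem}[Diminishing returns]\label{lem:dim}
Let $\vp,\psi,\chi$ be variable-disjoint. Assume that $\chi$ is reduced over $\vp\cup\psi$, and that $\psi$ is reduced over $\vp$ or over $\vp\cup\chi$. Then $g(\chi\mid\vp)\ge g(\chi\mid\vp\cup\psi)$.
\end{lem}
\begin{proof}
Let $\mathcal S$ consist of $\mathcal E_\vp$ and the sets $\Gamma(\{v\})$ for $v\notin\var(\vp\cup\psi\cup\chi)$. Consider $z\in\psi$. By assumption, replacing $\Gamma(\{\var(z)\})$ by $\mathcal E_{\{z\}}$ raises the rank of a family whose other members include $\mathcal S+\mathcal E_{\psi\sm\{z\}}$. So some singleton in $\mathcal E_{\{z\}}$ is not spanned by $\mathcal S+\mathcal E_{\psi\sm\{z\}}$. Choose one such singleton for every $z\in\psi$, obtaining $\mathcal T_\psi\subseteq\mathcal E_\psi$. In the same way choose $\mathcal T_\chi\subseteq\mathcal E_\chi$. Then
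\[
r(\mathcal S+\mathcal T_\psi)=r(\mathcal S)+|\psi|,\qquad
r(\mathcal S+\mathcal E_\psi+\mathcal T_\chi)=r(\mathcal S+\mathcal E_\psi)+|\chi|.
\]
The singleton chosen for a literal is a subset of $\Gamma$ of its variable. Using this, and submodularity in the first line, we get
\begin{align*}
R(\vp\cup\chi)&\ge r(\mathcal S+\mathcal T_\psi+\mathcal E_\chi)\ge r(\mathcal S)+|\psi|+R(\vp\cup\psi\cup\chi)-r(\mathcal S+\mathcal E_\psi),\\
R(\vp\cup\psi)&\ge r(\mathcal S+\mathcal E_\psi)+|\chi|,\\
R(\vp)&\le r(\mathcal S)+|\psi|+|\chi|.
\end{align*}
Thus $R(\vp\cup\chi)-R(\vp)\ge R(\vp\cup\psi\cup\chi)-R(\vp\cup\psi)$.
\end{proof}

\begin{defi}
Let $I\subseteq\var(F)$ and $\ve\in\{0,1\}$. By $\rho_\ve(\vp,I)\ge0$ we denote the largest gain over $\vp$ of an assignment giving the value $\ve$ to some variables of $I\sm\var(\vp)$. A \textbf{greedy $\ve$-assignment} for $(\vp,I)$ is obtained by starting with $\psi=\emptyset$ and, as long as possible, adding a literal which is useful for $\vp\cup\psi$ and gives the value $\ve$ to a variable of $I$.
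\end{defi}

The numbers $\rho_\ve$ occur only in the analysis. Greedy assignments are computable in polynomial time, and they extend contexts to contexts.

\begin{cor}\label{cor:gain}
\leavevmode
\begin{enumerate}
\item\label{gain1} Let $z$ be useful for $\vp$. Then every literal useful for $\vp\cup\{z\}$ is useful for $\vp$, and $\rho_\ve(\vp\cup\{z\},I)\le\rho_\ve(\vp,I)$ for both $\ve$.
\item\label{gain2} If $g(\chi\mid\vp)>0$, then some literal of $\chi$ is useful for $\vp$.
\item\label{gain3} If $\psi$ is a greedy $\ve$-assignment for $(\vp,I)$, then $\rho_\ve(\vp,I)\le2\,g(\psi\mid\vp)$.
\end{enumerate}
\end{cor}
\begin{proof}
Part \ref{gain1} is Lemma \ref{lem:dim} with $\psi=\{z\}$, since the maximum defining $\rho_\ve$ is attained by a reduced assignment.

For Part \ref{gain2} we may assume that $\chi$ is reduced over $\vp$. Take $x\in\chi$, and apply Lemma \ref{lem:dim} to $\vp$, $\chi\sm\{x\}$ and $\{x\}$.

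For Part \ref{gain3} let $\chi$ attain $\rho_\ve(\vp,I)$. By Part \ref{gain2} we have $g(\chi\sm\psi\mid\vp\cup\psi)\le0$. Hence
\[
g(\psi\mid\vp)\ge g(\chi\cup\psi\mid\vp)\ge g(\chi\mid\vp)-|\psi|,
\]
and $|\psi|\le g(\psi\mid\vp)$.
\end{proof}

\section{Tight sets and exceptional variables}\label{sec:tight}

In this section we show that, with few exceptions, a negative literal which is not useful is not needed.

Fix a context $\vp$, and let $H$ be the matching-lean kernel of $\vp*F$. The clauses and variables of $H$ are called \textbf{active}. The other clauses of $\vp*F$ and the other unassigned variables are called \textbf{idle}. By Lemma \ref{lem:lean} some assignment to the idle variables satisfies all idle clauses. If we overwrite a model of some $G\subseteq F$ which extends $\vp$ by such an assignment, then it remains a model. After that, changes of active variables affect only active clauses.

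Let $\Gamma_H(V)$ be the set of active clauses in $\Gamma(V)$. A non-empty set $V$ of active variables is \textbf{tight} if $|\Gamma_H(V)|=|V|+1$. A variable is tight if it belongs to a tight set. This is decidable in polynomial time: by Hall's theorem, an active $v$ is tight iff the variables of $H$ cannot all be matched once two extra copies of $v$ are added.

\begin{lem}\label{lem:tight}
Let $x$ be a literal whose variable is active.
\begin{enumerate}
\item\label{t1} If $V,V'$ are tight and $\Gamma_H(V)\cap\Gamma_H(V')\ne\emptyset$, then $V\cup V'$ is tight. So different maximal tight sets have no active clause in common.
\item\label{t2} If $V$ is tight and $C\in\Gamma_H(V)$, then some assignment to $V$ satisfies $\Gamma_H(V)\sm\{C\}$.
\item\label{t3} If $x$ is not useful for $\vp$ and occurs in at least two active clauses, then there is a tight $V$ with $\var(x)\notin V$ such that $\Gamma_H(V)$ contains all these clauses.
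\item\label{t4} If $x$ is useful for $\vp$ and $\var(x)$ lies in the tight set $V$, then some assignment to $V$ makes $x$ true and satisfies $\Gamma_H(V)$.
\end{enumerate}
\end{lem}
\begin{proof}
For Part \ref{t1} we have $|\Gamma_H(V)\cap\Gamma_H(V')|\ge|V\cap V'|+1$, whether or not $V\cap V'$ is empty. Thus $|\Gamma_H(V\cup V')|\le|V\cup V'|+1$. Part \ref{t2} holds because Hall's theorem yields a perfect matching between $V$ and $\Gamma_H(V)\sm\{C\}$.

For the other parts note that $d(\vp)=\delta(H)$ and $d(\vp\cup\{x\})=\delta^*(\{x\}*H)$, since the idle clauses are matched to idle variables.

For Part \ref{t3} let $C,D$ be different active clauses containing $x$. If the active variables other than $\var(x)$ could all be matched into $H\sm\{C,D\}$, then we would get $\delta^*(\{x\}*H)\le\delta(H)-1$, and $x$ would be useful. So Hall's condition fails for some set of these variables. Since $H$ is matching-lean, this set is tight and occurs in both $C$ and $D$. Now fix $C$, vary $D$, and take the union by Part \ref{t1}.

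For Part \ref{t4} take a matching of $\{x\}*H$ missing at most $\delta(H)-1$ clauses. There are $c(H)-|V|-1$ active clauses outside $\Gamma_H(V)$. They all survive, and they can only be matched to the $n(H)-|V|$ variables outside $V$. So at least $\delta(H)-1$ of them are missed. Hence the matching uses all variables outside $V$ on these clauses, and misses no other clause. Every clause of $\Gamma_H(V)$ not containing $x$ is therefore matched to a variable of $V\sm\{\var(x)\}$.
\end{proof}

\begin{lem}\label{lem:base}
For every context $\vp$ we can compute in polynomial time a set $X(\vp)$ of at most $4k$ variables such that:
\begin{enumerate}
\item $X(\vp)$ contains all active variables whose own clause is not active, and there are at most $2k$ of these.
\item Let $w\notin X(\vp)\cup\var(\vp)$, where $w$ is idle or $\ol w$ is not useful for $\vp$. If $G\subseteq F$ has a model extending $\vp$, then $G^w$ is satisfiable.
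\end{enumerate}
\end{lem}
\begin{proof}
Let $s\le k+|\vp|\le2k$ be the number of clauses of $\vp*F$ which are not own clauses of unassigned variables, and let $s_0$ of them be active. Let $A$ be the set of active variables whose own clause is not active. Then $c(H)=n(H)-|A|+s_0$, and so $|A|\le s_0$.

Consider the idle clauses, restricted to the idle variables. This clause-set is satisfiable, and at most $(s-s_0)+|A|\le s$ of its clauses are not own clauses of idle variables. By Lemma \ref{lem:walk} we obtain a $W$-model $\theta$ of it with $|W|\le s$. Let $X(\vp):=A\cup W$.

Now take a model of $G$ extending $\vp$, and overwrite the idle variables by $\theta$. Since $w\notin W$, the idle clauses remain satisfied after passing to $F^w$. If $w$ is idle or true, we are done. So assume that $w$ is active and false. Then $C_w$ is active, since $w\notin A$. If no other active clause contains $\ol w$, we are again done.

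Otherwise take the tight set $V$ of Lemma \ref{lem:tight}, Part \ref{t3}, for the literal $\ol w$. By Part \ref{t2}, reassign $V$ so that it satisfies $\Gamma_H(V)\sm\{C_w\}$. The clause $C_w$ is satisfied by $\ol w$, and no other clause relies on $\ol w$. So we have a model of $G^w$.
\end{proof}

\section{Finding a dispensable variable}\label{sec:find}

In each case below we mark a bounded number of variables, and show that the unmarked variables of a given set are dispensable.

\subsection{Variables which are mostly false}

\begin{lem}\label{lem:sparse}
Let $Y\subseteq\var(F)$ and $t\ge0$ be given, with $|Y|>5k(t+1)$. Assume that every satisfiable $G\subseteq F$ has a model with at most $t$ true variables in $Y$. Then we can find a dispensable variable in polynomial time.
\end{lem}
\begin{proof}
For $i=0,\dots,t$ let $\psi_i$ be a greedy $0$-assignment for $(\emptyset,\,Y\sm\var(\psi_0\cup\dots\cup\psi_{i-1}))$. Mark all $\var(\psi_i)$ and $X(\psi_i)$. These are at most $5k(t+1)$ variables, so some $w\in Y$ is unmarked. The literal $\ol w$ is useful for no $\psi_i$. The $\psi_i$ are variable-disjoint, so a model with at most $t$ true variables in $Y$ extends one of them. Now apply Lemma \ref{lem:base}.
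\end{proof}

\subsection{Paths without useful positive literals}

The recursion for long paths has two base cases. One is Lemma \ref{lem:base}, where negative literals are not useful. In the other, positive literals are not useful. Then a false variable allows us to make the later variables of the path false, as far as this is required.

\begin{lem}\label{lem:positive}
Let $\vp$ be a context and $I$ a path with $\rho_1(\vp,I)=0$. In polynomial time we can mark at most $41k^3$ variables such that the following holds. If $w\in I$ is unmarked and $G\subseteq F$ has a model extending $\vp$, then $G^w$ is satisfiable.
\end{lem}
\begin{proof}
\emph{Preparation.} As long as some useful literal has a tight variable, add it to $\vp$. By Lemma \ref{lem:tight}, Part \ref{t4}, $G$ still has a model extending $\vp$. By Corollary \ref{cor:gain}, Part \ref{gain1}, we still have $\rho_1(\vp,I)=0$. So we may assume that no useful literal has a tight variable. The words ``active'', ``idle'' and ``tight'' refer to this $\vp$ from now on.

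\emph{Marking.} Mark $\var(\vp)$ and $X(\vp)$. A \emph{segment} is a maximal interval of $I$ consisting of unassigned variables with active own clauses. The variable following a segment in $I$, if there is one, is either assigned, or is active without an active own clause. So there are at most $3k+1$ segments.

For each segment $J$ start with $\psi=\emptyset$, and scan $J$ from its last to its first variable. Add $\ol v$ to $\psi$ whenever $\ol v$ is useful for $\vp\cup\psi$. Mark the variables so added, and mark $X(\vp\cup\psi)$ for each value taken by $\psi$. Altogether at most $5k+(3k+1)(k+4k(k+1))\le41k^3$ variables are marked.

\emph{Correctness.} Let $w\in I$ be unmarked. If $w$ is in no segment, then it is idle, and Lemma \ref{lem:base} applies. That lemma also applies if $\ol w$ is not useful for $\vp$. So assume that $w$ lies in the segment $J$ and that $\ol w$ is useful for $\vp$. In particular $w$ is not tight.

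Let $U$ be the set of non-tight variables of $J$ from $w$ onwards, and let $\psi$ have the value it had when $w$ was scanned. All literals of $\psi$ are useful for $\vp$ by Corollary \ref{cor:gain}, Part \ref{gain1}, and thus $\var(\psi)\subseteq U$. The literal $\ol w$ is not useful for $\vp\cup\psi$. By Lemma \ref{lem:base} for $\vp\cup\psi$, it suffices to find a model of $G$ which extends $\vp$ and makes $U$ false.

Take a model of $G$ extending $\vp$ in which the idle variables satisfy the idle clauses. We may assume that $w$ is false, since otherwise this is already a model of $G^w$. Call a maximal tight set $T$ \emph{relevant} if $C_u\in\Gamma_H(T)$ for some $u\in U$. Make $U$ false. For every relevant $T$ choose such a $u$, and reassign $T$ so that it satisfies $\Gamma_H(T)\sm\{C_u\}$. Now all $C_u$ for $u\in U$ are satisfied, and so are all clauses of $\Gamma_H(T)$ for relevant $T$.

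Any other clause can have lost a true literal only if it is active and contains a positive literal $x\in U\sm\{w\}$. We show that every active clause $E$ containing such an $x$ is among those just satisfied. Let $x^-$ be the predecessor of $x$ on $J$, and let $u$ be the last element of $U$ before $x$. The clause $C_{x^-}$ is active and contains $x$. Since $x$ is not useful, Lemma \ref{lem:tight}, Part \ref{t3}, shows:
\begin{center}
$E=C_{x^-}$, or there is a maximal tight set $T'$ with $E,C_{x^-}\in\Gamma_H(T')$.
\end{center}
If $u=x^-$, then $E=C_u$ or $T'$ is relevant, as required.

Otherwise all variables strictly between $u$ and $x$ are tight. Consecutive ones share an active clause, so they all lie in one maximal tight set $T$. Both $C_u$ and $C_{x^-}$ belong to $\Gamma_H(T)$. So $T$ is relevant, and $T'=T$ if $T'$ exists. In either case $E\in\Gamma_H(T)$.
\end{proof}

\subsection{Long paths}

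Let
\[
h(k):=1+\lceil2\log_{4/3}k\rceil,\qquad L(k):=82\,k^3\,(8k+16)^{h(k)}.
\]

\begin{lem}\label{lem:path}
Given a path $Q$ with more than $L(k)$ vertices, we can find a dispensable variable in polynomial time.
\end{lem}
\begin{proof}
We define a procedure $\Mark(\vp,I,p,q)$. Here $\vp$ is a context, $I$ is an interval of $Q$ disjoint from $\var(\vp)$, and $p,q>0$ are rational numbers with
\[
\rho_1(\vp,I)\le p,\qquad\rho_0(\vp,I)\le q.
\]
It will have the following property.
\begin{quote}
$(*)$ If $G\subseteq F$ has a model $\alpha$ which extends $\vp$ and changes its value at most $2k+2$ times along $Q$, then $G^w$ is satisfiable for every $w\in I$ left unmarked.
\end{quote}
If $q<1$, then no negative literal over $I$ is useful, and we mark $X(\vp)$. Otherwise, if $p<1$, we mark according to Lemma \ref{lem:positive}. In both cases $(*)$ holds.

Now assume $p,q\ge1$. For an interval $J\subseteq I$ let $\psi_\ve(J)$ be a greedy $\ve$-assignment for $(\vp,J)$, computed by a fixed rule. Call $J$ \emph{rich} if
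\[
g(\psi_1(J)\mid\vp)\ge p/4\quad\text{and}\quad g(\psi_0(J)\mid\vp)\ge q/4.
\]
If $J$ is not rich, then by Corollary \ref{cor:gain}, Part \ref{gain3}, we have $\rho_1(\vp,J)\le p/2$ or $\rho_0(\vp,J)\le q/2$, and we know a side on which this holds.

Cut off from $I$ its shortest rich initial interval $J_1$, then from the remainder its shortest rich initial interval $J_2$, and so on. Stop when $2k+4$ intervals have been found, or when the remainder has no rich initial interval.

\emph{Case 1: fewer than $2k+4$ intervals are found.} Mark the last variable of every $J_i$. The other variables of $I$ form at most $2k+4$ intervals, none of which is rich. Call $\Mark$ for each of them, with the same $\vp$, and with $p$ or $q$ halved accordingly. Then $(*)$ holds by induction.

\emph{Case 2: $2k+4$ intervals are found.} For every $i$, and for each of the at most two intervals $I'$ forming $I\sm J_i$, call
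\[
\Mark(\vp\cup\psi_1(J_i),\,I',\,\tfrac34p,\,q)\quad\text{and}\quad\Mark(\vp\cup\psi_0(J_i),\,I',\,p,\,\tfrac34q).
\]
These calls are legal. Indeed, gains add up, and so
\[
\rho_\ve(\vp\cup\psi_\ve(J_i),I')\le\rho_\ve(\vp,I)-g(\psi_\ve(J_i)\mid\vp),
\]
while $\rho_{1-\ve}$ does not increase, by Corollary \ref{cor:gain}, Part \ref{gain1}.

To verify $(*)$, consider $\alpha$ and an unmarked $w\in I$. At most $2k+2$ of the $J_i$ contain a change of $\alpha$, and at most one contains $w$. So some $J_i$ avoids $w$, and $\alpha$ has a constant value $\ve$ on it. Then $\alpha$ extends $\vp\cup\psi_\ve(J_i)$, and we apply $(*)$ to the corresponding call with $w\in I'$.

\emph{Size of the recursion.} We run $\Mark(\emptyset,Q,k,k)$. Each recursive call multiplies $pq$ by at most $3/4$, and calls are made only while $pq\ge1$. So the recursion tree has depth at most $h(k)$. Every node has at most $8k+16$ children, and itself marks at most $41k^3$ variables. Hence at most $L(k)$ variables are marked. The number of nodes is also at most $L(k)<n(F)$, and so the running time is polynomial. Some $w\in Q$ remains unmarked, and it is dispensable by $(*)$ and Lemma \ref{lem:models}, Part \ref{models1}.
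\end{proof}

\subsection{The general case}

Let
\[
m(k):=5k(2k+1)+1,\qquad N(k):=5k\big(2k\,m(k)\,L(k)^2+1\big)=2^{O(\log^2(2k))}.
\]

\begin{thm}\label{thm:find}
If $n(F)>N(k)$, then $F$ has a dispensable variable, and one can be found in polynomial time.
\end{thm}
\begin{proof}
Write $m=m(k)$ and $L=L(k)$. Compute greedily a maximal family of disjoint cycles. If it has at least $m$ members, let $Y$ contain one vertex of each. By Lemma \ref{lem:models}, Part \ref{models2}, we can apply Lemma \ref{lem:sparse} with $t=2k$.

So assume that there are fewer than $m$ cycles. Removing them leaves an acyclic digraph, in which we can compute a longest path. If this path or one of the cycles has more than $L$ vertices, then Lemma \ref{lem:path} applies.

Otherwise the cycles have fewer than $mL$ vertices in total. These vertices split any path into at most $mL$ pieces lying in the acyclic part. So every path has at most $2mL^2$ vertices. By Lemma \ref{lem:walk}, every satisfiable $G\subseteq F$ has a model with at most $t:=2kmL^2$ true variables. Now Lemma \ref{lem:sparse} applies with $Y=\var(F)$.
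\end{proof}

\section{The kernel and its applications}\label{sec:kernel}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start with $B(C):=\{C\}$ for all clauses, and repeat the following steps.
\begin{enumerate}
\item Pass to the matching-lean kernel. Stop if it has at most $N(k)$ variables.
\item Choose own clauses, and find a dispensable variable $w$ by Theorem \ref{thm:find}.
\item Eliminate $w$ by Lemma \ref{lem:reduce}. For every replaced clause $E$, add the elements of $B(C_w)$ to $B(E)$.
\end{enumerate}
The maximal deficiency never increases, and $N$ is increasing, so Step 2 is always possible. Every round removes a variable and adds no clause, so the total time is polynomial. The output $K$ is matching-lean, whence $c(K)\le n(K)+k$. The bijection between MUSs is the composition of those given by Lemmas \ref{lem:lean} and \ref{lem:reduce}.
\end{proof}

Undoing the steps turns a model of $K$ into a model of $F$ in polynomial time. The bijection gives access to all causes of unsatisfiability at once.

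\begin{cor}\label{cor:mus}
A clause-set $F$ with $\delta^*(F)=k\ge1$ has at most $2^{O(k\log^2(2k))}$ MUSs. They can be listed in time $2^{O(k\log^2(2k))}$ times a polynomial in the size of $F$.
\end{cor}
\begin{proof}
It suffices to list the MUSs of $K$. If an MUS $M$ is properly contained in a matching-lean $K'\subseteq K$, delete a clause of $K'\sm M$ and pass to the matching-lean kernel. The result contains $M$ and has smaller deficiency. So $M$ is reached from $K$ by at most $k-1$ such steps, which leaves at most $(N(k)+k+1)^{k-1}$ candidates. Each is tested for minimal unsatisfiability by Szeider's algorithm \cite{Sz}.
\end{proof}

In particular, finding a smallest MUS, and deciding whether a given clause belongs to some MUS, are fixed-parameter tractable in $\delta^*$. The latter problem is $\Sigma_2^P$-complete in general \cite{Li}.

For the classification programme we obtain the following. A variable is \emph{singular} if it occurs in both signs, and in one of them only once. Its elimination as in Lemma \ref{lem:reduce} is a \emph{singular DP-reduction}. A minimally unsatisfiable clause-set is \emph{marginal} if deleting any literal occurrence destroys minimal unsatisfiability.

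\begin{cor}\label{cor:mu}
Every minimally unsatisfiable $F$ of deficiency $k$ can be reduced in polynomial time to one with at most $N(k)$ variables, by deleting literal occurrences and by singular DP-reductions. All intermediate clause-sets are minimally unsatisfiable of deficiency $k$. In particular, if $F$ is marginal and has no singular variable, then $n(F)\le N(k)$.
\end{cor}
\begin{proof}
Assume $n(F)>N(k)$, and let $w$ be dispensable. Deleting the occurrences of $\ol w$ outside $C_w$ one at a time changes neither the satisfiable sub-clause-sets nor the deficiency. Afterwards $w$ is singular. Singular DP-reduction preserves minimal unsatisfiability and deficiency \cite{KZdp}, and we repeat.
\end{proof}

Read backwards, these two operations are the partial saturations and the singular extensions of \cite{KZ}.

\section{Finding the autarky}\label{sec:aut}

An \emph{autarky} is a partial assignment satisfying every clause in which it assigns a variable. It is non-trivial if it assigns a variable of the clause-set. The \emph{surplus} $\sigma(F)$ is the minimum of $|\Gamma(V)|-|V|$ over non-empty $V\subseteq\var(F)$. Let $\mvd(F)$ be the minimum number of occurrences of a variable of $F$. The non-Mersenne numbers are given by $\nM(1):=2$ and
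\[
\nM(k):=\max_{2\le i\le k}\min\big(2i,\ \nM(k-i+1)+i\big)\qquad(k\ge2),
\]
and they fulfil $\nM(k)\ge k+1$ \cite[Section 7]{KZ}.

Kullmann and Zhao proved that $F$ has a non-trivial autarky if $\sigma(F)\ge1$ and $\mvd(F)>\nM(\sigma(F))$. Their proof uses minimally unsatisfiable subsets and saturation, and does not yield the autarky. They conjectured that one can be found in polynomial time (\cite[Conjecture 4.3]{KZc}, \cite[Section 10]{KZ}). We follow their recursion, with a minimal variable-set realising the surplus taking over the role of saturation. Such a set is computable in polynomial time \cite[Section 10]{KZ}.

\begin{thm}\label{thm:aut}
If $\sigma(F)\ge1$ and $\mvd(F)>\nM(\sigma(F))$, then a non-trivial autarky for $F$ can be found in polynomial time.
\end{thm}
\begin{proof}
Let $F[V]$ consist of the clauses of $\Gamma(V)$, restricted to $V$. A model of $F[V]$, restricted to $V$, is an autarky for $F$. Choose $V$ realising the surplus. Then $G:=F[V]$ has no empty clause, and
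\begin{equation}\label{eq:aut}
\sigma(G)=\delta(G)=k\ge1,\qquad\mvd(G)>\nM(k),
\end{equation}
where $k=\sigma(F)$. We show by recursion on $k$ how to find a model of any $G$ without empty clause which fulfils \eqref{eq:aut}.

Choose a minimal non-empty $V\subseteq\var(G)$ with $|\Gamma(V)|=|V|+k$. For every proper subset $U$ of $\var(G)$, the number of clauses having all their variables in $U$ is at most $c(G)-(n(G)-|U|+k)=|U|$. So by Hall's theorem the clauses outside $\Gamma(V)$ can be matched to variables outside $V$. It thus suffices to satisfy $G[V]$, which again fulfils \eqref{eq:aut}. We may therefore assume that every non-empty proper subset $V'$ of $\var(G)$ has $|\Gamma(V')|\ge|V'|+k+1$.

We have $n(G)\ge2$, since a single variable would occur only $k+1\le\nM(k)$ times. Take a variable $v$ with $\mu:=\mvd(G)\ge3$ occurrences, and a literal $x$ over $v$ with $i\ge\mu/2$ occurrences. Let
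\[
G':=\{x\}*G,\qquad V_0:=\var(G)\sm\{v\},\qquad k':=k-i+1<k.
\]
Then $c(G')=|V_0|+k'$, and every non-empty $V'\subseteq V_0$ occurs in at least $|V'|+k'$ clauses of $G'$. As above, for every proper subset $U$ of $V_0$ at most $|U|$ clauses of $G'$ have all their variables in $U$. In particular $G'$ has no empty clause.

If $k'\le0$, then Hall's condition holds for all of $G'$, and a matching yields a model. Otherwise $2\le i\le k$, $\var(G')=V_0$ and $\sigma(G')=\delta(G')=k'$. We have
\[
\min(2i,\ \nM(k')+i)\le\nM(k)<\mu\le2i.
\]
Hence $\mvd(G')\ge\mu-i>\nM(k')$. So $G'$ fulfils \eqref{eq:aut} with $k'$, and one recursive call completes the model.
\end{proof}

\section{Conclusion and open problems}

We have shown that, up to polynomial-time reduction and a quasi-polynomial loss, bounding the maximal deficiency is the same as bounding the size of a clause-set. This holds for satisfiability and for the family of minimally unsatisfiable subsets. The main remaining problem is the loss.

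\begin{quest}
Does Theorem \ref{thm:main} hold with a polynomial $N(k)$?
\end{quest}

The only superpolynomial step in our proof is Lemma \ref{lem:path}. It pays a factor $O(k)$ at each of $O(\log k)$ levels, because a model may change its value $2k+2$ times along the path. The structural side of the question is of independent interest.

\begin{quest}
What is the largest number of variables of a marginal minimally unsatisfiable clause-set of deficiency $k$ without singular variables? Is it linear in $k$?
\end{quest}

\begin{quest}
Does every clause-set with $\delta^*(F)=k$ have at most $2^{O(k)}$ MUSs?
\end{quest}

\end{document}
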